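\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}

\title[Shrinkers asymptotic to K\"ahler cones]{A short proof that shrinking Ricci
solitons asymptotic to K\"ahler cones are K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kotschwar's theorem that a shrinking gradient Ricci
soliton inherits the K\"ahler structure of its asymptotic cone, near infinity in
general and globally if the soliton is complete. Three divergence identities and
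a lemma in one-variable calculus replace the parabolic Carleman estimates on
which the original proof rests.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{shrinking gradient Ricci soliton}, or \emph{shrinker}, is a connected
$n$-dimensional Riemannian manifold $(M,g)$, not necessarily complete, with a
smooth function $f$ such that
\begin{equation}\label{eq:shrinker}
 \Rc+\nabla\nabla f=\frac12 g,\qquad R+|\nabla f|^2=f.
\end{equation}
Here $R$ is the scalar curvature, and the second equation serves only to fix the
additive constant in $f$.

Shrinkers model finite-time singularities of the Ricci flow, and many noncompact
examples, beginning with those of \cite{FIK}, are conical at infinity. To say
what this means, let $(\Sigma,g_\Sigma)$ be a closed Riemannian
$(n-1)$-manifold. Put $E_a=(a,\infty)\times\Sigma$, give $E_0$ the metric
$g_c=dr^2+r^2g_\Sigma$, and write $\rho_\mu(r,\sigma)=(\mu r,\sigma)$ for
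$\mu>0$. The \emph{ends} of $M$ are the unbounded components of complements of
compact sets.

\begin{definition*}
The manifold $(M,g)$ is \emph{asymptotic to $(E_0,g_c)$ along the end $V$} if
there are $a>0$ and a diffeomorphism $\Phi:E_a\to V$ for which the metrics
$\mu^{-2}\rho_\mu^*\Phi^*g$ tend to $g_c$ in $C^2_{\mathrm{loc}}(E_0)$ as
$\mu\to\infty$.
\end{definition*}

Kotschwar and Wang \cite{KW1} showed that the cone determines the shrinker near
infinity. This note concerns the following companion result.

\begin{theorem}[Kotschwar \cite{K2}]\label{thm:main}
Let $(M,g,f)$ be a shrinker asymptotic along an end $V$ to a cone $(E_0,g_c)$
which is K\"ahler with respect to a complex structure $J_c$. Then some end
$W\subset V$ carries a complex structure $J$ such that $(W,g,J)$ is K\"ahler and
$(W,J)$ is biholomorphic to $(E_{r_1},J_c)$ for some $r_1>0$. When $(M,g)$ is
complete, $J$ extends to a complex structure on $M$ for which $g$ is K\"ahler.
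\end{theorem}

The statement is special to shrinkers: an expanding soliton with a K\"ahler cone
at infinity need not be K\"ahler \cite{BCC}. Its substance is unique continuation
from infinity, with no information at the inner boundary of the end. In
\cite{K2}, this is treated as a problem of backward uniqueness for the Ricci
flow. A splitting of the two-forms and the holonomy computations of \cite{K1}
lead to a coupled system of parabolic and ordinary differential inequalities for
four tensors. These tensors are then shown to vanish by the two pairs of Carleman
estimates developed and combined in Sections 4--6 of \cite{KW1}. We know of no
other proof in the literature.

The proof below needs neither that system nor those estimates. We take the
almost complex structure $J$ used in \cite{K2}, but work on the soliton itself,
where $J$ is parallel along $\nabla f$. The Levi-Civita connection of a shrinker
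is a Yang--Mills connection for the weight $e^{-f}$. Consequently the single
tensor $\nabla J$, regarded as a one-form, satisfies a closed system of Maxwell
type. Integrating over the level sets of $f$ gives three scalar differential
relations, and an explicit monotone quantity shows that $\nabla J=0$ near
infinity.

The tools have clear precedents. The closest is Bernstein's elliptic proof
\cite{B} of L.~Wang's uniqueness theorem for conical self-shrinkers of the mean
curvature flow. It uses similar level-set integrals, combined into frequency
functions, for scalar almost eigenfunctions of a drift Laplacian. Our third
divergence identity is a version of the stress-energy identity behind Price's
monotonicity formula \cite{P}. The use of a monotone surface energy with a large
parameter follows Kato's treatment of the reduced wave equation \cite{Ka}.

Section \ref{sec:uc} proves the unique continuation statement from first
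principles. Section \ref{sec:end} applies it to the end $V$, in the standard
coordinates provided by \cite{KW1}. Section \ref{sec:global} treats the complete
case by a condensed form of the covering argument in \cite{K2}. Every result we
quote without proof is also an input to the original proof.

\section{Propagation of parallelism from infinity}\label{sec:uc}
Throughout, we write $X=\nabla f$. This section is devoted to the following
statement, in which $J$ need not be an almost complex structure.

\begin{proposition}\label{prop:uc}
Let $(M,g,f)$ be a shrinker and $J$ a smooth section of $\End(TM)$. Suppose there
are $s_0,C_0>0$ such that $\{s_0\le f\le s\}$ is compact for every $s\ge s_0$,
and
\[
 \nabla_XJ=0,\qquad |J|\le C_0,\qquad |\Rm|+|\nabla J|\le C_0f^{-1}
\]
on $\{f\ge s_0\}$. Then $\nabla J=0$ on $\{f\ge s_1\}$ for some $s_1\ge s_0$.
\end{proposition}

By \eqref{eq:shrinker} and the curvature bound,
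\begin{equation}\label{eq:X}
 \nabla X=\tfrac12\Id+O(f^{-1}),\qquad |X|^2=f+O(f^{-1}).
\end{equation}
We enlarge $s_0$ so that $s_0\ge n$ and $|X|^2\ge f/2$ on $\{f\ge s_0\}$, and put
$\nu=X/|X|$ there. Indices refer to an orthonormal frame $\{e_i\}$ and are summed
when repeated.

\subsection{A first-order system for $\nabla J$.}
Let $\Omega_{ij}=\nabla_i\nabla_j-\nabla_j\nabla_i\in\End(TM)$ be the curvature,
and let $R_{ijkl}=\langle\Omega_{ij}e_k,e_l\rangle$. The contracted second
Bianchi identity and \eqref{eq:shrinker} give
\[
 \nabla_iR_{ijkl}=\nabla_l\Rc_{kj}-\nabla_k\Rc_{lj}
 =\nabla_k\nabla_lX_j-\nabla_l\nabla_kX_j=X_iR_{ijkl}.
\]
This is the well-known weighted Yang--Mills equation
\begin{equation}\label{eq:YM}
 \nabla_i\Omega_{ij}=X_i\Omega_{ij}.
\end{equation}
Define a one-form $A$ and a two-form $F$, both with values in $\End(TM)$, by
\[
 A_i=\nabla_iJ,\qquad F_{ij}=\nabla_iA_j-\nabla_jA_i=[\Omega_{ij},J].
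\]
We write $F_X=F(X,\cdot)$ and $F_\nu=F(\nu,\cdot)$, and use the norm
$|F|^2=\sum_{i<j}|F_{ij}|^2$. Taking $e_1=\nu$ shows that $|F_\nu|\le|F|$.

\begin{lemma}\label{lem:system}
On $\{f\ge s_0\}$,
\begin{gather}
 F_X=\nabla_XA+\tfrac12A+O(f^{-1}|A|),\label{eq:radial}\\
 \nabla_iF_{ij}=(F_X)_j+O(f^{-1}|A|),\label{eq:div}\\
 \nabla_kF_{ij}+\nabla_iF_{jk}+\nabla_jF_{ki}=O(f^{-1}|A|).\label{eq:curl}
\end{gather}
\end{lemma}
\begin{proof}
Differentiating $X_iA_i=0$ gives $-X_i\nabla_jA_i=(\nabla_jX_i)A_i$. Hence
$(F_X)_j=\nabla_XA_j+(\nabla_jX_i)A_i$, and \eqref{eq:radial} follows from
\eqref{eq:X}. Next,
\[
 \nabla_kF_{ij}=[\nabla_k\Omega_{ij},J]+[\Omega_{ij},A_k]
 =[\nabla_k\Omega_{ij},J]+O(f^{-1}|A|).
\]
Tracing over $k$ and $i$ and using \eqref{eq:YM} gives \eqref{eq:div}. Summing
cyclically and using the second Bianchi identity gives \eqref{eq:curl}.
\end{proof}

\subsection{Three identities on the level sets of $f$.}
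For $s\ge s_0$ and a function $u$, set
\[
 m=\frac n2-1,\qquad p(s)=1-\frac ms,\qquad
 \Mc(u)(s)=s^{-m}\int_{\{f=s\}}\frac{u}{|X|}.
\]
The divergence theorem and the coarea formula show that, for any vector field
$Z$,
\begin{equation}\label{eq:flux}
 \Mc(\langle Z,X\rangle)'=\Mc(\Div Z)-\frac ms\,\Mc(\langle Z,X\rangle).
\end{equation}
We will follow the four smooth functions
\[
 H=\Mc(|X|^2|A|^2),\quad I=\Mc(\langle A,F_X\rangle),\quad
 K=\Mc(|F_\nu|^2),\quad B=\Mc(|F|^2-|F_\nu|^2).
\]

\begin{lemma}\label{lem:ode}
These functions satisfy
\begin{equation}\label{eq:size}
 H,K,B\ge0,\qquad I^2\le HK,\qquad H=O(s^{-1}),\qquad K=O(s^{-2}),
\end{equation}
and
\begin{align}
 H'&=2I+O(s^{-2})H,\label{eq:H}\\
 I'&=K+B+pI+O(s^{-2})H,\label{eq:I}\\
 (K-B)'&=2pK+\frac2sB+O(s^{-2})\Big(K+B+\sqrt{H(K+B)}\Big).\label{eq:KB}
\end{align}
\end{lemma}
\begin{proof}
The signs are clear, and $I^2\le HK$ is the Cauchy--Schwarz inequality. By
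\eqref{eq:X} and \eqref{eq:flux} with $Z=X$, the function $v=\Mc(|X|^2)$
satisfies $v'=(s^{-1}+O(s^{-2}))v$. Hence $v=O(s)$ and $\Mc(1)=O(1)$. Since $A$
and $F=[\Omega,J]$ are $O(f^{-1})$, this proves \eqref{eq:size}.

Equations \eqref{eq:X}, \eqref{eq:radial} and \eqref{eq:div} give
\begin{align*}
 \nabla_i(|A|^2X_i)&=2\langle A,F_X\rangle+m|A|^2+O(f^{-1}|A|^2),\\
 \nabla_i\langle F_{ij},A_j\rangle&=|F|^2+\langle A,F_X\rangle+O(f^{-1}|A|^2).
\end{align*}
As $\Mc(|A|^2)=(s^{-1}+O(s^{-3}))H$, substituting these in \eqref{eq:flux} yields
\eqref{eq:H} and \eqref{eq:I}.

For \eqref{eq:KB}, consider the stress-energy tensor
$T_{ik}=2\langle F_{ij},F_{kj}\rangle-|F|^2g_{ik}$. It satisfies
\[
 \tr T=2(1-m)|F|^2,\qquad T(\nu,\nu)=2|F_\nu|^2-|F|^2.
\]
By the antisymmetry of $F$, followed by \eqref{eq:div} and \eqref{eq:curl},
\begin{align*}
 \nabla_iT_{ik}&=2\langle\nabla_iF_{ij},F_{kj}\rangle
 -\langle F_{ij},\nabla_kF_{ij}+\nabla_iF_{jk}+\nabla_jF_{ki}\rangle\\
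 &=2\langle(F_X)_j,F_{kj}\rangle+O(f^{-1}|A||F|).
\end{align*}
Moreover, \eqref{eq:X} gives
$\nabla_i(X_k/|X|^2)=f^{-1}(\frac12g_{ik}-\nu_i\nu_k)+O(f^{-2})$. The vector
field $Z_i=T_{ik}X_k/|X|^2$ therefore has $\langle Z,X\rangle=T(\nu,\nu)$ and
\[
 \Div Z=2|F_\nu|^2+\frac{(1-m)|F|^2-T(\nu,\nu)}{f}
 +O(f^{-2})\big(|F|^2+|X||A||F|\big).
\]
Now $\Mc(T(\nu,\nu))=K-B$ and $\Mc(|F|^2)=K+B$. So \eqref{eq:flux} and the
Cauchy--Schwarz inequality show that, up to the error allowed in \eqref{eq:KB},
$(K-B)'$ equals
\[
 2K+\frac{1-m}{s}(K+B)-\frac{1+m}{s}(K-B)=2pK+\frac2sB.\qedhere
\]
\end{proof}

\subsection{A monotone quantity.}
No geometry is used in the rest of this section. As a guide, note that
\eqref{eq:H}--\eqref{eq:KB} hold without error terms for $H=u^2$, $I=uu'$,
$K=(u')^2$ and $B=cs^{-2}u^2$, whenever $u''-pu'=cs^{-2}u$ with $c$ constant. In
this model, the function $G$ below is, up to a positive factor, an energy of
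$u\exp\int\psi$.

\begin{lemma}\label{lem:vanish}
Relations \eqref{eq:size}--\eqref{eq:KB} imply that $H(s)=0$ for all large $s$.
\end{lemma}
\begin{proof}
Fix $\lambda\ge1$. Below, $C$ denotes constants independent of $\lambda$ and $s$.
Define positive functions $q$ and $\psi$ on $[s_0,\infty)$ by
\[
 q=\lambda s^{-3/2},\qquad \psi^2+p\psi=q.
\]
Then $(2\psi+p)\psi'=-\frac{3}{2s}\psi(\psi+p)-\frac{m}{s^2}\psi$. Since $s\ge n$,
we have $m/s\le\frac12\le p$, and so
\begin{equation}\label{eq:psi}
 \psi^2\le q,\qquad \psi\le2q,\qquad |\psi'|\le3\psi/s.
\end{equation}
Set
\[
 L=K+2\psi I+\psi^2H,\qquad G=L-B+qH,\qquad N=L+B+qH.
\]
Because $I^2\le HK$, the function $L$ lies between $(\sqrt K-\psi\sqrt H)^2$ and
$(\sqrt K+\psi\sqrt H)^2$, and we have
\begin{equation}\label{eq:L}
 0\le L\le2K+2qH,\qquad K+B\le2N,\qquad (I+\psi H)^2\le HL.
\end{equation}

Differentiating $G=(K-B)+2\psi I+(\psi^2+q)H$ by means of
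\eqref{eq:H}--\eqref{eq:KB}, we find
\begin{align*}
 G'+2\psi G&=(2p+4\psi)K+(2p\psi+6\psi^2+2q)I+2\psi(\psi^2+q)H\\
 &\qquad+\frac2sB-\frac{3}{2s}qH+2\psi'(I+\psi H)+\mathcal E,
\end{align*}
where $\mathcal E$ collects the error terms. Since $q=\psi^2+p\psi$, the three
terms on the right of the first line add up to $(2p+4\psi)L$. Thus
\begin{equation}\label{eq:G}
 G'+\Big(2\psi+\frac{7}{4s}\Big)G
 =\Big(2p+4\psi+\frac{3}{2s}\Big)L+\frac{N}{4s}+2\psi'(I+\psi H)+\mathcal E.
\end{equation}
The first term on the right is at least $L$. For the last two, \eqref{eq:psi},
\eqref{eq:L} and the inequality $H\le N/q\le s^{3/2}N$ give
\begin{gather*}
 |2\psi'(I+\psi H)|\le6s^{-1}\sqrt{qHL}\le L+9s^{-2}N,\\
 |\mathcal E|\le Cs^{-2}\Big(K+B+\sqrt{H(K+B)}+(2\psi+\psi^2+q)H\Big)
 \le Cs^{-5/4}N.
\end{gather*}
The right side of \eqref{eq:G} is therefore at least
$(\frac14s^{-1}-Cs^{-5/4})N$. This is nonnegative for $s\ge s_1$, where
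$s_1\ge s_0$ \emph{does not depend on $\lambda$}. In other words,
\[
 Q(s)=s^{7/4}\exp\Big(2\int_{s_1}^s\psi\Big)\,G(s)
\]
is nondecreasing on $[s_1,\infty)$.

For fixed $\lambda$, the exponential factor is bounded, since $\psi\le2q$ is
integrable. Also $G\le2K+3qH=O(s^{-2})$ by \eqref{eq:L} and \eqref{eq:size}. Hence
$\limsup_{s\to\infty}Q\le0$, and monotonicity forces $G\le0$ on all of
$[s_1,\infty)$. As $L\ge0$, it follows that
\[
 \lambda s^{-3/2}H(s)\le B(s)\qquad\text{for all $s\ge s_1$ and $\lambda\ge1$.}
\]
Letting $\lambda\to\infty$ gives $H(s)=0$.
\end{proof}

Since $H(s)=0$ means that $\nabla J=0$ on $\{f=s\}$, Proposition \ref{prop:uc} is
proved.

\section{K\"ahlerity on the end}\label{sec:end}
Now let $(M,g,f)$ be as in Theorem \ref{thm:main}. We use the following
coordinates, which exist on every asymptotically conical end of a shrinker. They
are obtained from the flow of $\nabla f$ and Shi's derivative estimates, and
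their construction involves no unique continuation.

\begin{proposition}[{\cite[Proposition 2.1]{KW1}}]\label{prop:chart}
There is a diffeomorphism $\Psi$ from some $E_{r_0}$, $r_0>0$, onto an open subset
of $V$ such that the pull-backs of $g$ and $f$, denoted by the same letters, have
the following properties.
\begin{enumerate}
\item $\nabla f=\frac r2\partial_r$, and $|4f-r^2|+|\Rm|\le Cr^{-2}$ for some $C$.
\item The metrics $g_\tau=\tau\rho_{1/\sqrt\tau}^*g$, $0<\tau\le1$, together with
$g_0=g_c$, form a smooth family on $E_{r_0}\times[0,1]$.
\end{enumerate}
\end{proposition}

In \cite{KW1}, the family is constructed as $g_\tau=\tau\varphi_\tau^*g$, where
$\varphi_\tau$ is the flow of $\nabla f$ for time $-\log\tau$, and
$\tau\varphi_\tau^*f$ is shown to converge smoothly to $r^2/4$. The form above
follows as in \cite[Proposition 2.1]{KW2}: the $g_\tau$-gradient of
$\tau\varphi_\tau^*f$ is $\nabla f$ for every $\tau$, so
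$\nabla f=\frac r2\partial_r$ and $\varphi_\tau=\rho_{1/\sqrt\tau}$.

We next bring $J_c$ in from infinity, using the ordinary differential equation of
\cite[Section 2.1]{K2}.

\begin{lemma}\label{lem:J}
There is a smooth $g$-orthogonal almost complex structure $J$ on $E_{r_0}$ such
that $\nabla_XJ=0$, $|\nabla J|=O(r^{-3})$ as $r\to\infty$, and
$\rho_\mu^*J\to J_c$ as $\mu\to\infty$.
\end{lemma}
\begin{proof}
For any endomorphism field $S$ and any torsion-free connection,
$\Lie_XS=\nabla_XS-[\nabla X,S]$. On the cone, $\nabla^{g_c}X=\frac12\Id$, so
$\Lie_XJ_c=0$ and $J_c$ is invariant under dilations. On the shrinker, viewing
$\Rc$ as an endomorphism, the same formula reads
\begin{equation}\label{eq:Lie}
 \Lie_XS=\nabla_XS+[\Rc,S].
\end{equation}

Let $\Rc_\tau$ be the Ricci endomorphism of $g_\tau$. The linear equation
\[
 \partial_\tau J_\tau=[J_\tau,\Rc_\tau],\qquad J_0=J_c,
\]
has a unique solution, which is smooth on $E_{r_0}\times[0,1]$. Put $J=J_1$. For
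$\mu\ge1$ we have $\rho_\mu^*g_\tau=\mu^2g_{\tau/\mu^2}$, and so
$\rho_\mu^*\Rc_\tau=\mu^{-2}\Rc_{\tau/\mu^2}$. Thus $\rho_\mu^*J_\tau$ and
$J_{\tau/\mu^2}$ solve the same initial value problem in $\tau$, and must agree.
At $\tau=1$ we obtain
\begin{equation}\label{eq:scale}
 \rho_\mu^*g=\mu^2g_{1/\mu^2},\qquad \rho_\mu^*J=J_{1/\mu^2}.
\end{equation}
In particular, $\rho_\mu^*J\to J_c$. Differentiating the second identity at
$\mu=1$ gives $\Lie_XJ=[\Rc,J]$, so $\nabla_XJ=0$ by \eqref{eq:Lie}.

The norms $|J^2+\Id|$ and $|J+J^*|$ are therefore constant along each ray. They
tend to zero by \eqref{eq:scale}, so $J$ is an orthogonal almost complex
structure. Finally, fix $a>r_0$. The tensor $\nabla^{g_\tau}J_\tau$ is smooth on
$E_{r_0}\times[0,1]$ and vanishes at $\tau=0$, so its $g_\tau$-norm is $O(\tau)$
on the compact set $\{r=a\}$. By \eqref{eq:scale}, $|\nabla J|=O(\mu^{-3})$ on
$\{r=\mu a\}$.
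\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
Since $4f-r^2$ is bounded, the subsets $\{s_0\le f\le s\}$ of $E_{r_0}$ are
compact once $s_0$ is large. Proposition \ref{prop:chart} and Lemma \ref{lem:J}
supply the other hypotheses of Proposition \ref{prop:uc} for the shrinker
$(E_{r_0},g,f)$. Hence $\nabla J=0$ on $E_{r_1}$ for some $r_1>r_0$, and
$(E_{r_1},g,J)$ is K\"ahler. Its Ricci endomorphism then commutes with $J$, so
$\Lie_XJ=0$ by \eqref{eq:Lie}. Therefore, on $E_{r_1}$,
\[
 J=\lim_{\mu\to\infty}\rho_\mu^*J=J_c.
\]

Let $W=\Psi(E_{r_1})$, with the complex structure $\Psi_*J_c$. It remains only to
see that $W$ is an end. It is open, and it is connected because $V$, and hence
$\Sigma$, is. It is closed in the complement of the compact set
$\Psi(\{r=r_1\})$, because $f$, and hence $r$, is bounded along any sequence in
$W$ which converges in $M$. It is unbounded because $\sqrt f$ is unbounded on $W$
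and has bounded gradient there.
\end{proof}

\section{Global K\"ahlerity of complete shrinkers}\label{sec:global}
Following \cite[Section 4]{K2}, we pass to the universal cover and use three
known facts.
\begin{enumerate}
\item[(a)] The metric of a shrinker is real-analytic \cite{I}. On a simply
connected real-analytic Riemannian manifold, the local and global holonomy groups
coincide, so a parallel tensor on a connected open subset extends to a parallel
tensor on the whole manifold \cite[Chapter II, Section 10]{KN}.
\item[(b)] A complete shrinker has finite fundamental group \cite{W}.
\item[(c)] In a complete K\"ahler shrinker, the complement of a compact set has at
most one unbounded component \cite{MW}.
\end{enumerate}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:main}]
Let $J$ be the complex structure just constructed on $W$, and let $D$ be a compact
set such that $W$ is a component of $M\setminus D$. The universal cover
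$\pi:\tilde M\to M$ is a complete shrinker, and $\pi^{-1}(D)$ is compact by (b).
Every component of $\pi^{-1}(W)$ is a component of
$\tilde M\setminus\pi^{-1}(D)$, and is unbounded since it covers $W$.

Choose one such component $\tilde W$. By (a), the restriction of $\pi^*J$ to
$\tilde W$ extends to a parallel tensor $\tilde J$ on $\tilde M$. The parallel
tensors $\tilde J^2+\Id$ and $\tilde J+\tilde J^*$ vanish on $\tilde W$, hence
everywhere, so $\tilde M$ is K\"ahler. By (c), $\tilde W$ is all of
$\pi^{-1}(W)$. For any deck transformation $\gamma$, the parallel tensors
$\gamma^*\tilde J$ and $\tilde J$ now agree on $\tilde W$, where both equal
$\pi^*J$, and so they agree on $\tilde M$. Thus $\tilde J$ descends to a parallel
orthogonal complex structure on $M$ which extends $J$.
\end{proof}

\end{document}
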